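# Convexity-Monotone Morphs of Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study morphs in which no angle changes its convexity unless it has to. We show that any two planar straight-line drawings of a connected plane graph are joined by a planar morph that is *convexity-monotone*: an angle that is strictly convex, flat, or reflex in both drawings stays so throughout, and every other angle passes through these states in one direction only. The morph consists of a linear number of horizontal and vertical steps, which is worst-case optimal. It has polynomial bit complexity and can be computed in polynomial time. The special case of a convex target drawing proves a conjecture of Kleist, Klemz, Lubiw, Schlipf, Staals, and Strash.

The proof rests on a version of Tutte's drawing theorem for prescribed convex, flat, and reflex angles. It also shows that a locally consistent prescription can be drawn if and only if it leaves every cycle three corners, and that the drawings realizing it inside a fixed convex polygon form a contractible space.

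## 1 Introduction

A *morph* deforms one straight-line drawing of a graph into another by moving the vertices continuously. It is *planar* if all drawings along the way are planar. In this paper, a *drawing* of a plane graph is always a planar straight-line drawing with the given rotation system and outer face.

Any two drawings of a plane graph are joined by a planar morph [10, 24]. Planarity alone, however, does little to keep the faces recognizable. A corner that is convex in both drawings may fold inward and outward many times, and a path that is straight in both drawings may buckle.

We ask for a morph that makes no unnecessary change of this kind. The *type* of an angle is $-1$, $0$, or $1$ according to whether the angle is smaller than, equal to, or larger than $\pi$. A morph is *convexity-monotone* if the type of every angle, in inner faces and in the outer face, is a monotone function of time. In particular, an angle with the same type in both drawings never changes its type.

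**Related work.** A morph is *linear* if every vertex moves with constant velocity. It is *unidirectional* if these velocities are parallel, and *horizontal* or *vertical* if they are parallel to the respective axis. Alamdari et al. [3] joined any two drawings of an $n$-vertex plane graph by $O(n)$ unidirectional steps. They also showed that $\Omega(n)$ linear steps may be needed, even for a path. Their morph does not control the types of the angles.

For general graphs, such control has been obtained when the target is convex. Thomassen [24] showed that two convex drawings can be joined through convex drawings, and Angelini et al. [5] achieved this in $O(n)$ steps. Kleist et al. [19] morphed any drawing of an internally 3-connected graph to *some* strictly convex drawing in $O(n)$ horizontal and vertical steps, in such a way that convex inner angles stay convex. They conjectured that reflex outer angles can be kept reflex as well. They also asked for a polynomial bound on the bit complexity, both for their problem and for morphing between two given drawings. For a single polygon, there are convexifying motions that preserve edge lengths [12] or visibilities [2].

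Floater and Gotsman [14] obtained morphs by interpolating the weights in Tutte's linear system [25]. Erickson and Lin [13] changed these weights one edge at a time, which gives $O(n)$ unidirectional steps for 3-connected graphs with a common convex outer face. Their drawings have polynomial bit complexity when the weights do. As they point out, their morph need not keep convex angles convex when the faces are non-convex.

The existence of drawings with prescribed types has been characterized for pseudo-triangulations by Haas et al. [16], for contact systems of segments by de Fraysseix and Ossona de Mendez [15], and for dissections into triangles by Aerts and Felsner [1]. Bloch, Connelly, and Henderson [7] proved that the drawings of a triangulated convex polygon form a contractible space, and Luo [22] gave a proof based on Tutte's system.

**Our contribution.** We show that convexity-monotone morphs exist for all connected graphs, with no assumption on either drawing. We can even control *wedges*, which are angles between two not necessarily consecutive edges at a vertex, provided that no two of the controlled wedges cross. Section 2.1 gives the definitions. The angles of the faces never cross.

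**Theorem 1.** *Let $\Gamma_0$ and $\Gamma_1$ be drawings of a connected plane graph on $n$ vertices. There is a convexity-monotone planar morph from $\Gamma_0$ to $\Gamma_1$ that consists of $O(n)$ horizontal and vertical steps. More generally, such a morph can keep the types of all wedges of any given non-crossing family monotone.*

*If $\Gamma_0$ and $\Gamma_1$ have $b$-bit integer coordinates, then the drawings between the steps have rational coordinates with $O(nb)$ bits, and they can be computed in time polynomial in $n$ and $b$.*

The number of steps is asymptotically optimal by [3]. The theorem implies, for example, that two pseudo-triangulations with the same plane graph and the same reflex angles can be joined through pseudo-triangulations. It also settles the conjecture of Kleist et al., with a target that may be prescribed.

**Corollary 2.** *Every drawing of an internally 3-connected plane graph can be morphed to any strictly convex drawing of that graph by $O(n)$ planar horizontal and vertical steps, such that neither the set of convex inner angles nor the set of reflex outer angles ever loses an element.*

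Indeed, all inner angles end with type $-1$ and all outer angles end with type $1$. Strictly convex targets exist for these graphs; see [19].

Our tools also describe the drawings with given types. A *labeling* prescribes types in a way that is consistent at each vertex. A *corner* of a cycle is a vertex at which the interior of the cycle contains no wedge that is prescribed to be flat or reflex.

**Theorem 3.** *A connected plane graph has a drawing that respects a given labeling of a non-crossing family of wedges if and only if every cycle has at least three corners. This can be tested, and a drawing found, in polynomial time.*

**Theorem 4.** *Let $G$ be a connected plane graph whose outer face is bounded by a cycle. Fix a strictly convex polygon for this cycle and a labeling of a non-crossing family of wedges at inner vertices. The space of drawings of $G$ that have this outer polygon and respect the labeling is empty or contractible.*

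Several ingredients come from earlier work. Enforcing reflex or flat angles by zero weights, and conditions that count three corners, appear in [1, 15, 16]. Obtaining a unidirectional step from a local change of weights is the idea of [13]. Our collars resemble the buffer vertices of [19]. To these we add an exchange lemma, which finds an order in which the types can be changed, and a proof that two collars let us make the inside of each face convex without changing any type in the graph.

**Organization.** Section 2 introduces labelings and weights. We prove Theorem 1 in Section 3, using a drawing lemma whose proof is given, together with that of Theorem 3, in Section 4. Section 5 proves Theorem 4. Section 6 shows that Theorem 1 extends neither to the sizes of the angles nor to crossing wedges. Section 7 lists open problems.

## 2 Preliminaries

We discuss wedges and labelings in Section 2.1, unidirectional morphs in Section 2.2, and drawings defined by weights in Section 2.3. All graphs are simple and have at least two vertices. A drawing with $b$-bit integer coordinates satisfies $\log n=O(b)$, which we use without further mention.

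### 2.1 Wedges and Labelings

The edges at a vertex $v$ divide its surroundings into *angles*. For distinct edges $e,e'$ at $v$, the *wedge* $w=(e,e')$ is the set of angles swept counterclockwise from $e$ to $e'$. Its *opposite* is $\bar w=(e',e)$. An edge is *strictly inside* $w$ if both angles next to it belong to $w$. In a drawing, $w$ has a size $|w|\in(0,2\pi)$, and its *type* is the sign of $|w|-\pi$. Every angle is a wedge, except at a vertex of degree 1, where the size is always $2\pi$.

Two wedges at $v$ *cross* if their four bounding edges are distinct and alternate around $v$. Throughout, $W$ is a family of pairwise non-crossing wedges, and we assume that it is closed under taking opposites. At a vertex of degree $d\ge2$, the opposite pairs in $W$ correspond to non-crossing chords on $d$ points of a circle. There are at most $2d-3$ of them, so $|W|=O(n)$. A morph is *$W$-monotone* if the type of each wedge of $W$ is monotone in time.

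A *labeling* is a map $\lambda\colon W\to\{-1,0,1\}$ with the following properties:

- **(L1)** $\lambda(\bar w)=-\lambda(w)$.
- **(L2)** If $w\subsetneq w'$ and $\lambda(w)\ge0$, then $\lambda(w')=1$.

We call $w\in W$ *small* if $\lambda(w)\le0$ and *large* if $\lambda(w)\ge0$. A drawing *respects* $\lambda$ if every $w\in W$ has type $\lambda(w)$. A labeling of a plane graph is also a labeling of each plane supergraph.

Given two different opposite pairs of $W$ at one vertex, a wedge of the first is properly contained in a wedge of the second. By (L2), *at most one opposite pair at each vertex has label $0$*.

At each of its vertices, a cycle $Z$ determines an *inner wedge*, which lies on the bounded side of $Z$. The vertex is a *corner* of $Z$ if this inner wedge contains no large wedge. In particular, a vertex without labeled wedges is a corner of every cycle through it. A labeling is *admissible* if every cycle has at least three corners.

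**Lemma 5.** *Consider two drawings of a plane graph, with wedge sizes $|w|_0$ and $|w|_1$. For $t\in[0,1]$, let $|w|_t=(1-t)|w|_0+t|w|_1$, and let $\lambda_t(w)$ be the sign of $|w|_t-\pi$ for $w\in W$. Then $\lambda_t$ is an admissible labeling. In particular, the types in any drawing form an admissible labeling.*

*Proof.* The numbers $|w|_t$ are positive, they increase strictly under proper inclusion, and $|w|_t+|\bar w|_t=2\pi$. This gives (L1) and (L2). For the inner wedges of a cycle of length $k$, they add up to $(k-2)\pi$, because this holds for $t=0$ and $t=1$. Hence at least three of these wedges satisfy $|w|_t<\pi$, and such a wedge contains no large wedge. ∎

The interpolated sizes need not belong to any drawing. We use them only to decide which label to change next.

**Lemma 6.** *Let $\lambda_0\ne\lambda_1$ be labelings of $W$, each respected by some drawing. There is an admissible labeling $\mu$ that arises from $\lambda_0$ by moving the labels of one opposite pair by one unit towards their values in $\lambda_1$.*

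*Proof.* Define $\lambda_t$ from the two drawings as in Lemma 5. Conditions (L1) and (L2) concern one vertex at a time, so we may combine labelings vertex by vertex.

**Case 1:** Some wedge $w$, at a vertex $v$, has $\lambda_0(w)=0\ne\lambda_1(w)$. Choose $t>0$ so small that $\lambda_t$ retains all nonzero labels of $\lambda_0$. Let $\mu$ agree with $\lambda_t$ at $v$ and with $\lambda_0$ elsewhere. Only $w$ and $\bar w$ change, and they receive their labels from $\lambda_1$. No new large wedge appears, so $\mu$ is admissible.

**Case 2:** Every wedge with label $0$ in $\lambda_0$ has label $0$ in $\lambda_1$. Then there is a first time $t\in(0,1]$ at which a wedge $w$ with $\lambda_0(w)\neq0$ satisfies $|w|_t=\pi$. Let $\mu$ agree with $\lambda_t$ at the vertex of $w$ and with $\lambda_0$ elsewhere.

Each label of $\lambda_t$ is either $0$ or equal to the label in $\lambda_0$. Since only one pair at a vertex can have label $0$, only $w$ and $\bar w$ change. They move in the right direction because $|w|_t$ is affine in $t$. Every large wedge of $\mu$ is large in $\lambda_t$, so $\mu$ is admissible. ∎

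### 2.2 Unidirectional Morphs

A *framed graph* is a connected plane graph whose outer face is bounded by a cycle, together with a strictly convex polygon $P$ that represents this cycle with the correct orientation. Its drawings are required to have outer polygon $P$, and its labelings involve only wedges at inner vertices. A *triangulated disk* is a framed graph whose inner faces are triangles.

Let $[p,q,r]=\det(q-p,r-p)$. We use the following standard fact; see, e.g., [21]. A placement $\Gamma$ of the vertices of a triangulated disk that extends $P$ is a drawing if and only if $[\Gamma(u),\Gamma(v),\Gamma(z)]>0$ for every inner face $uvz$, listed counterclockwise.

The first part of the next lemma is well known [3, 19].

**Lemma 7.** *Let $\Gamma,\Gamma'$ be drawings of a triangulated disk such that all vectors $\Gamma'(v)-\Gamma(v)$ are multiples of one vector $d$. The linear morph from $\Gamma$ to $\Gamma'$ is planar, and the type of every wedge is monotone during it. It can be replaced by at most three horizontal and vertical morphs that together have the same two properties, if the outer polygon may move temporarily.*

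*Proof.* For any three vertices, $[p,q,r]$ is an affine function of time, since its quadratic term is the determinant of two parallel vectors. So all faces remain positively oriented. The type of a wedge $(vu,vz)$ is the sign of $-[v,u,z]$ and is therefore monotone.

If $d=(d_x,d_y)$ is not horizontal, the shear $A(x,y)=(x-y\,d_x/d_y,\;y)$ makes it vertical. Use the sequence $\Gamma,A\Gamma,A\Gamma',\Gamma'$. The first and last steps are horizontal and pass only through sheared copies of one drawing. The middle step is vertical and is the image of the original morph under $A$. ∎

### 2.3 Drawing with Prescribed Types

Let $H$ be a triangulated disk with a labeling $\lambda$. An edge is *active at* an inner endpoint $v$ if it is not strictly inside a small wedge at $v$. A *gap* at $v$ is a wedge between two consecutive active edges.

**Lemma 8.** *Every inner vertex has at least two active edges. Every gap is a single angle of $H$ or a small wedge, and every small wedge is contained in a gap. If a wedge has label $0$, then the active edges at its vertex are exactly its two bounding edges.*

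*Proof.* If there is no small wedge at $v$, all edges are active. Otherwise, let $w$ be an inclusion-maximal small wedge at $v$. Suppose that a bounding edge of $w$ is strictly inside a small wedge $w'$. As $w$ and $w'$ do not cross, we have $w\subsetneq w'$ or $\bar w\subsetneq w'$. The former contradicts maximality, and the latter contradicts (L2). So both bounding edges of $w$ are active, and $w$ is a gap.

A gap with more than one angle has an inactive edge strictly inside it. This edge is strictly inside a maximal small wedge, which must be that gap. Finally, if $\lambda(w)=0$, then $w$ and $\bar w$ are both small, so only their bounding edges can be active. ∎

A *weight system* $\beta$ assigns a number $\beta(v,u)\ge0$ to every inner vertex $v$ and every neighbor $u$ of $v$. As in Tutte's method, we place the outer vertices on $P$ and require

$$\sum_{u}\beta(v,u)\,\bigl(\Gamma(u)-\Gamma(v)\bigr)=0\qquad\text{for every inner vertex }v.\tag{1}$$

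If the solution is unique, we denote it by $\Gamma_\beta$.

We say that $\beta$ *covers* $\lambda$ if $\beta(v,u)>0$ whenever $vu$ is active at $v$. It *fits* $\lambda$ *at* $v$ if the positive weights at $v$ are exactly those of the active edges. It *fits* $\lambda$ if it does so at all inner vertices. Our main tool is the following lemma, which is proved in Section 4.

**Lemma 9.** *Let $\lambda$ be an admissible labeling of a triangulated disk $H$, and let $\beta$ cover $\lambda$. Then (1) has a unique solution, and $\Gamma_\beta$ is a drawing of $H$. This drawing respects $\lambda$ at every vertex at which $\beta$ fits $\lambda$.*

Conversely, every drawing arises in this way.

**Lemma 10.** *If a drawing $\Gamma$ of $H$ respects $\lambda$, then it satisfies (1) for some $\beta$ that fits $\lambda$. If $\Gamma$ has $b$-bit integer coordinates, integer weights with $O(b)$ bits can be found in polynomial time.*

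*Proof.* Consider the vectors of the active edges at an inner vertex $v$. If a wedge at $v$ has label $0$, there are two such vectors $p,q$. They point in opposite directions, so $\|q\|_1\,p+\|p\|_1\,q=0$.

Otherwise, all gaps have size less than $\pi$ by Lemma 8. For each active vector $p$, the vector $-p$ therefore lies in the cone spanned by two counterclockwise consecutive active vectors $q,r$. In the identity

$$\det(q,r)\,p+\det(r,p)\,q+\det(p,q)\,r=0,$$

the first coefficient is positive and the others are non-negative. Adding these identities over all $p$ gives the weights at $v$. ∎

The last lemma of this section is a vertex version of [13, Lemma 3.1].

**Lemma 11.** *If $\beta$ and $\beta'$ differ only in the weights at one vertex $v$, and both have unique solutions, then the linear morph from $\Gamma_\beta$ to $\Gamma_{\beta'}$ is unidirectional.*

*Proof.* Let $L$ be the matrix of the linear system for $\beta'$, and write placements as matrices with two columns. The placement $\Gamma_\beta$ satisfies all equations of this system except possibly the one at $v$. So $L(\Gamma_{\beta'}-\Gamma_\beta)$ has at most one nonzero row $d$. Multiplying by $L^{-1}$ shows that every row of $\Gamma_{\beta'}-\Gamma_\beta$ is a multiple of $d$. ∎

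## 3 Computing Convexity-Monotone Morphs

We prove Theorem 1 first for triangulated disks, then for framed graphs, and finally for all connected graphs. Each case is reduced to the one before it.

### 3.1 A Simple Case: Morphing Triangulated Disks

We state this case in terms of weights, so that the bit complexity does not grow when we use it later.

**Lemma 12.** *Let $H$ be a triangulated disk with $N$ vertices. Let $\lambda_0,\lambda_1$ be admissible labelings of $W$, and let $\beta_i$ fit $\lambda_i$. There is a $W$-monotone planar morph from $\Gamma_{\beta_0}$ to $\Gamma_{\beta_1}$ with at most $|W|+N$ unidirectional steps.*

*Each step ends in a drawing $\Gamma_\beta$ where, at each vertex, $\beta$ agrees with $\beta_0$ or $\beta_1$ or takes values in $\{0,1\}$. For rational input, the morph can be found in polynomial time.*

*Proof.* We maintain an admissible labeling $\lambda$ and a weight system $\beta$ that fits it, starting with $\lambda_0$ and $\beta_0$. By Lemma 9, $\Gamma_\beta$ is a drawing that respects $\lambda$, and $\Gamma_{\beta_1}$ is a drawing that respects $\lambda_1$.

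While $\lambda\ne\lambda_1$, Lemma 6 provides an admissible labeling $\mu$ that differs from $\lambda$ in one opposite pair, at a vertex $v$. We replace $\lambda$ by $\mu$. At $v$, we give weight $1$ to the edges that are now active and weight $0$ to the others. The active edges at other vertices are unchanged, so the new weights fit $\mu$. Each pair changes at most twice, so there are at most $|W|$ rounds.

Once $\lambda=\lambda_1$, we replace the weights by those of $\beta_1$, one vertex at a time. All the resulting systems fit $\lambda_1$.

By Lemmas 11 and 7, consecutive drawings are joined by planar unidirectional morphs in which all types are monotone. The sequence of labels of each wedge is monotone as well. Hence the whole morph is $W$-monotone.

To find $\mu$ without computing with angles, we try each of the $O(|W|)$ candidates. For each, we solve (1) with the new weights and test whether the solution is unique and is a drawing that respects the candidate. By Lemmas 5 and 9, the test succeeds exactly for the admissible labelings. ∎

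### 3.2 Morphing Drawings with a Fixed Convex Outer Face

Now let $\Gamma_0,\Gamma_1$ be drawings of a framed graph $G$, and let $\lambda_0,\lambda_1$ be their types on $W$.

**Overview.** The two drawings need not have a common triangulation, and even with extra vertices a common triangulation may require quadratic size [6]. We therefore line each inner face with two thin collars and triangulate the remaining core separately in each drawing. The collars are flexible enough for all cores to become convex while the types on $W$ stay fixed. Convex cores can be triangulated alike, and then Lemma 12 applies.

**Step 1: Adding collars.** Let $v_1,\dots,v_k$ be the boundary walk of an inner face, with the face on the left and indices modulo $k$. Vertices and edges may repeat. A *collar* is a new cycle $a_1,m_1,a_2,m_2,\dots,a_k,m_k$ in this face, together with the edges $v_ia_i$, $v_im_i$, and $v_{i+1}m_i$. It divides the face into the *collar triangles*

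$$v_iv_{i+1}m_i,\qquad v_im_ia_i,\qquad v_{i+1}a_{i+1}m_i\qquad(i=1,\dots,k)$$

and one face bounded by the new cycle.

We add a *first collar* to each inner face of $G$, and then a *second collar* to the face bounded by the first. The face bounded by the second collar is a *core*. Its vertices and angles are the *core vertices* and *core angles*. The resulting framed graph $\widehat G$ has $O(n)$ vertices.

**Lemma 13.** *Every drawing of $G$ extends to a drawing of $\widehat G$. For $b$-bit integer coordinates, an extension can be found in polynomial time that has $O(b)$-bit integer coordinates after scaling.*

*Proof.* It suffices to add one collar to each face. Let $p=v_{i-1}-v_i$ and $q=v_{i+1}-v_i$, and let $q^\perp$ be $q$ rotated counterclockwise by $\pi/2$. Choose a vector $d_i$ that splits the angle at $v_i$ into two parts with sizes in $(0,\pi]$. For angles of type $-1$, $0$, and $1$ we may take $p+q$, $q^\perp$, and $-(p+q)$, respectively. Put

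$$a_i=v_i+\varepsilon d_i,\qquad m_i=\tfrac12(v_i+v_{i+1})+\varepsilon q^\perp .$$

For small $\varepsilon>0$, all collar triangles are positively oriented, and each lies within distance $O(\varepsilon)$ of an edge or half of an edge. Two triangles that share an old vertex lie in sectors at that vertex with disjoint interiors. Two that do not are close to disjoint segments, or they are separated by the perpendicular bisector of an edge. For the same reasons, the triangles do not cross old edges. So we obtain a drawing.

Whether a value of $\varepsilon$ works is determined by the orientations of triples of points and by comparisons of coordinates. These are signs of polynomials in $\varepsilon$ of degree at most 2 with $O(b)$-bit coefficients. They are constant on $(0,2^{-cb}]$ for a suitable constant $c$, so we can take $\varepsilon=2^{-cb}$. ∎

Extend $\Gamma_0$ and $\Gamma_1$ in this way, and triangulate their cores by straight diagonals. This gives drawings of two triangulated disks $H_0$ and $H_1$, which differ only in these diagonals.

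**Step 2: Convexifying the cores.** Given a labeling $\lambda$ of $G$, let $\lambda^+$ be its extension that gives label $-1$ to each core angle and label $1$ to its opposite. Vertices of first collars receive no labeled wedges.

**Lemma 14.** *Let $H$ arise from $\widehat G$ by triangulating the cores with diagonals in any way. If $\lambda$ is admissible on $G$, then $\lambda^+$ is admissible on $H$.*

*Proof.* Let $Z$ be a cycle of $H$.

**Case 1:** $Z$ contains a core vertex. If all vertices of $Z$ belong to one core, each inner wedge of $Z$ lies in a core angle, so all vertices are corners.

Otherwise, $Z$ has two edges that join this core to the first collar. They have at least three distinct endpoints. The endpoints on the first collar are corners. At an endpoint on the core, the edge is strictly inside the only large wedge. It also bounds the inner wedge of $Z$, which therefore does not contain the large wedge. So this endpoint is a corner too.

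**Case 2:** $Z$ contains no core vertex. If $Z$ has at least three collar vertices, they are corners. If it has none, it is a cycle of $G$. So assume that it has one or two.

A *detour* is a maximal run of collar vertices on $Z$, together with the two edges attaching it to $G$. Since $a_i$ has only one neighbor in $G$, the run consists of some $m_i$, possibly together with $a_i$ or $a_{i+1}$. Hence either $Z$ is a collar triangle, or each detour joins the ends of an edge $v_iv_{i+1}$ and bounds, together with this edge, one or two collar triangles.

Suppose that $Z$ has at most two vertices of $G$. Then $Z$ is a collar triangle, or it consists of two paths, each of which is a fixed edge $e$ or a detour along $e$. The closed region bounded by $Z$ contains at most one edge of $G$. So no inner wedge of $Z$ contains a wedge of $G$, and all vertices of $Z$ are corners.

Otherwise, replacing each detour by its edge yields a cycle $Z'$ of $G$. The interiors of $Z$ and $Z'$ differ only in the collar triangles between the detours and their edges. At a vertex of $Z'$, these triangles occur only in angles of $G$ that have an edge of $Z$ strictly inside. Such an angle is not contained in the inner wedge of $Z$. Thus every wedge of $G$ contained in the inner wedge of $Z$ is also contained in that of $Z'$. The three corners of $Z'$ are therefore corners of $Z$. ∎

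For $i=0,1$, apply Lemma 10 to the drawing of $H_i$ and the labeling $\lambda_i$. The resulting weights are positive on all edges at core vertices, so they cover $\lambda_i^+$. Now visit the core vertices one at a time. At each, set the weights of the diagonals to zero.

Every system in this sequence covers $\lambda_i^+$ and fits it at the inner vertices of $G$. By Lemmas 14 and 9, it defines a drawing of $H_i$ that respects $\lambda_i$. By Lemmas 11 and 7, we obtain a planar morph with $O(n)$ unidirectional steps during which no wedge of $W$ changes its type.

The final system $\beta_i$ fits $\lambda_i^+$ everywhere. Hence all cores are strictly convex in $\Gamma_{\beta_i}$.

**Step 3: Joining the two drawings.** The system $\beta_1$ vanishes on all diagonals. We can therefore regard it as a weight system on $H_0$, where it fits $\lambda_1^+$ and has the same solution. By Lemma 14, both $\lambda_0^+$ and $\lambda_1^+$ are admissible on $H_0$. Lemma 12 now gives a planar morph from $\Gamma_{\beta_0}$ to $\Gamma_{\beta_1}$ that is $W$-monotone.

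We concatenate the morph of Step 2 for $i=0$, the morph of Step 3, and the reverse of the morph of Step 2 for $i=1$. Restricting to $G$ gives the following.

**Lemma 15.** *Any two drawings of a framed graph on $n$ vertices are joined by a $W$-monotone planar morph with $O(n)$ horizontal and vertical steps, during which the outer polygon may be sheared. For $b$-bit integer input, the morph can be computed in polynomial time, and its coordinates have $O(nb)$ bits.*

*Proof.* Apply Lemma 7 to each of the $O(n)$ unidirectional steps constructed above.

By Lemmas 13, 10, and 12, every weight that occurs is an integer with $O(b)$ bits. Each unidirectional step ends in the solution of a system (1) of size $O(n)$. By Cramer's rule, this solution has $O(nb)$-bit coordinates. The shear in Lemma 7 takes a constant number of arithmetic operations per coordinate and is undone at once, so it increases the bit length only by a constant factor. ∎

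### 3.3 Morphing Drawings of Connected Graphs

It remains to enclose the two drawings in a common frame.

*Proof of Theorem 1.* Choose a triangle $T$ that contains both drawings of the graph $G$ in its interior. Fix a vertex $o$ of $T$ and an angle $\gamma$ of the outer face of $G$, at a vertex $v$.

In each drawing, we connect $o$ to $v$ as follows. Triangulate the region between $T$ and $G$. Take a shortest sequence of triangles, adjacent across the added edges, from a triangle at $o$ to a triangle that meets $v$ within $\gamma$. Draw a path from $o$ to $v$ through the centroids of these triangles and the midpoints of their shared edges, and discard the triangulation. This path is simple, has $O(n)$ vertices, and arrives within $\gamma$.

Subdivide one of the two paths so that both have the same number of vertices. We now have two drawings of one framed graph with $O(n)$ vertices, in which all vertices of $G$ are inner. For integer input, the construction can be carried out with $O(b)$-bit integer coordinates after scaling.

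Apply Lemma 15, where $W$ is the given family of wedges of $G$ together with their opposites, and restrict the morph to $G$. Choosing the family of all angles at vertices of degree at least 2 gives a convexity-monotone morph. ∎

## 4 Using Spanning Forests to Find Drawings with Prescribed Types

In this section we prove Lemma 9 and Theorem 3. We write the area of each face as a sum of non-negative terms, one for each spanning forest, and use admissibility to find a positive term.

Let $H$ be a triangulated disk with an admissible labeling $\lambda$. Let $D$ be the directed graph with an arc $v\to u$ whenever $v$ is an inner vertex and $vu$ is active at $v$.

**Lemma 16.** *For every inner face $f$ of $H$, there are three vertex-disjoint directed paths in $D$ from the vertices of $f$ to the outer cycle. Paths of length zero are allowed.*

*Proof.* Suppose not. By Menger's theorem, a set $S$ of at most two vertices meets all directed paths from $f$ to the outer cycle. Let $X$ be the set of vertices reachable in $D-S$ from the vertices of $f$ outside $S$. All vertices of $X$ are inner, and every arc that starts in $X$ ends in $X\cup S$.

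Let $K$ be the component of the induced subgraph $H[X\cup S]$ that contains the triangle $f$. It contains $X$ and all edges that are active at vertices of $X$. Let $Q$ be the boundary of the outer face of $K$. The graph $Q$ is connected, and each of its blocks is an edge or a cycle. At least one block is a cycle, because $K$ contains a cycle. We first show:

> $(*)$ If $x\in X$ is a vertex of $Q$ but not a cut vertex of $Q$, then its block is a cycle, and $x$ is not a corner of this cycle.

Exactly one angle $\gamma$ of $K$ at $x$ lies in the outer face of $K$. By Lemma 8, $x$ has degree at least 2 in $K$. So $\gamma$ is bounded by two distinct edges of $Q$, the block of $x$ is a cycle, and its inner wedge at $x$ is $\bar\gamma$.

All active edges at $x$ belong to $K$, so $\gamma$ is contained in a gap $w$. If $w$ were a single angle of $H$, then $K$ would contain all three vertices of the inner face of $H$ at this angle. Being induced, $K$ would contain its edges too, and $\gamma$ would not lie in the outer face of $K$. By Lemma 8, $w$ is therefore small. So $\bar w\subseteq\bar\gamma$ is large, which proves $(*)$.

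Call a block of $Q$ a *leaf* if it contains at most one cut vertex. Every leaf contains a vertex of $S$ that is not a cut vertex. Otherwise, $(*)$ would make it a cycle with at most one corner.

Now take a block $Z$ of $Q$ that is a cycle, and take three of its corners. By $(*)$, each is a vertex of $S$ or a cut vertex of $Q$. At a cut vertex, a branch of $Q$ is attached to $Z$. This branch contains a leaf, and hence a vertex of $S$ outside $Z$. Branches at different vertices of $Z$ are disjoint. We obtain three distinct vertices of $S$, a contradiction. ∎

Let $\varphi$ assign a neighbor to each inner vertex. We call $\varphi$ a *forest* if following $\varphi$ from any vertex $v$ leads to an outer vertex, the *root* of $v$. Let $r_\varphi(v)$ be the position of this root on $P$, and let $\beta(\varphi)=\prod_v\beta(v,\varphi(v))$.

The next lemma is a form of the all-minors matrix-tree theorem [11]. We include the short proof.

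**Lemma 17.** *Let $\Delta=\sum_\varphi\beta(\varphi)$, where $\varphi$ ranges over all forests. If $\Delta>0$, then (1) has a unique solution, and for any vertices $u,v,z$,*

$$\Delta\cdot[\Gamma_\beta(u),\Gamma_\beta(v),\Gamma_\beta(z)]=\sum_\varphi\beta(\varphi)\,[r_\varphi(u),r_\varphi(v),r_\varphi(z)].\tag{2}$$

*Proof.* Let $e_s$ be the unit row vector of a vertex $s$. Define three matrices:

- Row $s$ of $L$ is $\sum_{s'}\beta(s,s')(e_s-e_{s'})$ if $s$ is inner, and $e_s$ if $s$ is outer.
- Row $s$ of $R$ is $(0,0,0)$ if $s$ is inner, and $(x,y,1)$ if $s$ is outer with position $(x,y)$.
- The rows of $E$ are $e_u,e_v,e_z$.

If $L$ is invertible, row $s$ of $L^{-1}R$ is $(\Gamma_\beta(s),1)$. In this case

$$\det\begin{pmatrix}L&R\\-E&0\end{pmatrix}=\det L\cdot\det(EL^{-1}R)=\det L\cdot[\Gamma_\beta(u),\Gamma_\beta(v),\Gamma_\beta(z)].\tag{3}$$

Expand $\det L$ and the left side of (3) linearly in the rows of the inner vertices. Each assignment $\varphi$ contributes $\beta(\varphi)$ times the determinant in which these rows of $L$ are replaced by $e_s-e_{\varphi(s)}$.

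If $\varphi$ has a directed cycle, the rows along it add up to zero, and both contributions vanish. If $\varphi$ is a forest, order the vertices by their distance from the root. The modified matrix $L$ is then triangular with unit diagonal, and the modified system places every vertex at its root. So $\varphi$ contributes $\beta(\varphi)$ to $\det L$. By (3) for the modified system, it contributes $\beta(\varphi)[r_\varphi(u),r_\varphi(v),r_\varphi(z)]$ to the block determinant. Hence $\det L=\Delta$, and (2) follows. ∎

*Proof of Lemma 9.* Let $uvz$ be an inner face, listed counterclockwise, and consider a forest $\varphi$. If two of $u,v,z$ have the same root, then $[r_\varphi(u),r_\varphi(v),r_\varphi(z)]=0$. Otherwise, their three paths to the outer cycle are disjoint. By planarity, the roots appear on the outer cycle in counterclockwise order. Since $P$ is strictly convex, $[r_\varphi(u),r_\varphi(v),r_\varphi(z)]>0$. Thus no term on the right side of (2) is negative.

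To find a positive term, define $\varphi$ along the three paths of Lemma 16. That lemma also shows that every vertex can reach the outer cycle in $D$. For each remaining inner vertex $s$, let $\varphi(s)$ be the next vertex on a shortest directed path from $s$ to the union of the three paths and the outer cycle. This is a forest of active edges, so $\beta(\varphi)>0$, and $u,v,z$ have distinct roots.

It follows that $\Delta>0$ and that every inner face is positively oriented. So $\Gamma_\beta$ exists and is a drawing.

Now let $\beta$ fit $\lambda$ at a vertex $v$. By (L1), it suffices to check the types of the small wedges at $v$.

**Case 1:** A wedge $w$ at $v$ has label $0$. Only its two bounding edges have positive weight, so by (1) they point in opposite directions. Hence $w$ and $\bar w$ have size $\pi$. Every other small wedge has label $-1$ and is properly contained in one of these two gaps, so its size is less than $\pi$.

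**Case 2:** No wedge at $v$ has label $0$. Suppose that only two edges are active. Since $v$ has degree at least 3, one of the two gaps is not a single angle, and so has label $-1$. The other gap then has label $1$, and by Lemma 8 it is a single angle. The triangular face at this angle has at most two corners, a contradiction.

So at least three edges are active, and their directions are distinct. A combination of their vectors with positive coefficients is zero, so they do not lie in a closed half-plane bounded by a line through $v$. Every gap, and hence every small wedge, has size less than $\pi$. ∎

*Proof of Theorem 3.* The condition is necessary by Lemma 5.

Conversely, let $\lambda$ be admissible. Surround the graph by a new triangle with small integer coordinates, and attach the triangle by a single edge. The only new cycle is the triangle, so $\lambda$ remains admissible. Add the collars and triangulate the cores arbitrarily. By Lemma 14, $\lambda^+$ is admissible. Give weight $1$ to the active edges and weight $0$ to all others. By Lemma 9, the solution of (1) is a drawing that respects $\lambda$.

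To test a labeling, carry out this construction and check whether it succeeds. ∎

## 5 The Space of Drawings with Prescribed Types

To prove Theorem 4, we change all weights simultaneously, as in [14, 22]. The new difficulty is that a triangulation of the cores cannot be chosen continuously. We get around this by putting weight only on diagonals that survive small perturbations.

We use the following facts [9, 20]. Every simple polygon has a *constrained Delaunay triangulation*, characterized by the local empty-circle condition at each diagonal. Erasing the diagonals whose two triangles have the same circumcircle gives the *Delaunay subdivision*. It is unique, and its cells are inscribed in circles and hence strictly convex.

The diagonals of the Delaunay subdivision remain in it when the polygon is perturbed slightly. To see this, take a Delaunay triangulation of each perturbed cell. The empty-circle conditions at the old diagonals were strict, and so they still hold strictly.

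*Proof of Theorem 4.* Let $\mathcal D$ be the space in question and suppose that it is non-empty. Then the labeling $\lambda$ is admissible.

In the proof of Lemma 13, choose $d_i$ to be the unit bisector. The threshold below which $\varepsilon$ works is then locally bounded away from zero on $\mathcal D$. A partition of unity gives a continuous choice of $\varepsilon$ for each of the two collars. So every $\Gamma\in\mathcal D$ has an extension $\widehat\Gamma$ to $\widehat G$ that depends continuously on $\Gamma$.

The edges that are active for $\lambda^+$ all belong to $\widehat G$, and they do not depend on how the cores are triangulated. Call a weight system *suitable for* $\Gamma$ if it is positive on these active edges, non-negative on the diagonals of the Delaunay subdivisions of the cores of $\widehat\Gamma$, and zero otherwise. The suitable systems for $\Gamma$ form a convex set. Apply Lemmas 14 and 9 to any triangulation that refines the Delaunay subdivisions. This shows that each suitable system has a unique solution, whose restriction to $G$ lies in $\mathcal D$.

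For each $\Gamma$, some suitable system has solution $\widehat\Gamma$. This follows from Lemma 10, applied to such a triangulation with the angles of the Delaunay cells additionally labeled $-1$.

This system extends continuously to all $\Gamma'$ near $\Gamma$. At a vertex with a label $0$, the weights in Lemma 10 are already continuous. At any other inner vertex, two edges of positive weight have linearly independent directions, and we adjust their weights to maintain (1). The result is suitable for $\Gamma'$ because the Delaunay diagonals persist.

Since (1) is linear in the weights, a partition of unity combines these local choices. We obtain a continuous map $\Gamma\mapsto\beta_\Gamma$, where $\beta_\Gamma$ is suitable for $\Gamma$ and has solution $\widehat\Gamma$.

Let $\beta^*$ be $1$ on the active edges and $0$ elsewhere. It is suitable for every $\Gamma$. The solution for $(1-t)\beta_\Gamma+t\beta^*$, restricted to $G$, lies in $\mathcal D$ and depends continuously on $(\Gamma,t)$. It equals $\Gamma$ for $t=0$ and is independent of $\Gamma$ for $t=1$. This is a contraction of $\mathcal D$. ∎

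## 6 Limits on Monotonicity

Two natural strengthenings of Theorem 1 are false, even if the vertices may follow arbitrary curves. First, types cannot be replaced by sizes.

**Proposition 18.** *There are two drawings of a triangulation that are not joined by any planar morph in which the size of every angle is monotone.*

*Proof.* Take the square $[-1,1]^2$, surround it by a triangle, and triangulate the ring between them. Join a vertex $z$ to the four vertices of the square. Place $z$ at $(-1/2,0)$ in one drawing and at $(1/2,0)$ in the other.

In a morph with monotone sizes, all angles of the ring are constant. The ring therefore moves by similarities, and we may assume that it is fixed. By symmetry, the angles at $z$ that face the top and bottom sides of the square are equal in both drawings, so they are constant too. This confines $z$ to the intersection of two distinct circles. Hence $z$ cannot move. ∎

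Second, the wedges must not cross. We use the failure of the isotopy property for uniform oriented matroids [17, 23]: there are two sequences $u_0,\dots,u_m$ and $u_0',\dots,u_m'$ of vectors in $\mathbb R^3$ whose $3\times3$ determinants are nonzero and agree in sign, such that every path from one sequence to the other makes some determinant vanish.

**Proposition 19.** *There are two drawings of a connected plane graph and a family of wedges, flat in both drawings, such that no planar morph between the drawings keeps all these wedges flat.*

*Proof.* The group of real $3\times3$ matrices with positive determinant is connected, so we may assume that $u_0=u_0'=(0,0,1)$. For $i\ge1$, consider the oriented line $\{(x,y): u_i\cdot(x,y,1)=0\}$, and likewise for $u_i'$. In each arrangement, no two lines are parallel and no three are concurrent. The signs of the determinants determine the order of the crossings on each line and the rotation at each crossing.

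Place a vertex at each crossing and end each unbounded ray at a vertex of degree 1. This gives two drawings of one plane graph. Take the family of all wedges formed by two consecutive edges of a line.

A planar morph that keeps these wedges flat moves the oriented lines continuously. At all times, any two lines meet in exactly one point, which is a vertex, and different pairs meet in different vertices. After positive rescaling, this is a path between the two sequences along which no determinant vanishes, a contradiction. ∎

## 7 Conclusions

Any two drawings of a connected plane graph can be joined by an asymptotically optimal number of horizontal and vertical steps, with polynomial bit complexity and with no unnecessary change of convexity. We leave the following questions open.

1. Our coordinates have polynomially many bits, but we do not obtain a grid of polynomial size. Drawings defined by weights can have exponentially small features [18]. Small grids can be achieved for planar morphs if edges may bend [8]. If no angle is flat in the two given grid drawings, is there a convexity-monotone straight-line morph on a polynomial grid?

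2. Two equivalent drawings of a graph with $c$ components have a common connected augmentation of size $O(n\sqrt c)$ [4]. Theorem 1 therefore gives a convexity-monotone morph with $O(n\sqrt c)$ steps. Do $O(n)$ steps suffice?

3. Can all faces of an internally 3-connected graph be convexified so that no two vertices of an inner face lose sight of each other, as is possible for a single polygon [2]?
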